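\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title[Volume transfer and end charges]{Realization of volume transfer on noncompact foliated manifolds and splitting of the end charge homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V^+}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fl}{Flux}

\begin{document}

\begin{abstract}
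Suppose $W$ is a manifold with an oriented $n$-dimensional foliation and $\mu$ is a leafwise volume form. We determine which leafwise $(n-1)$-forms $\alpha$ are the mass flux of an isotopy along the leaves. Besides $\mu+d\alpha>0$, the only condition is conservation of mass for the invariant transverse measures defined near infinity. This gives sharp forms of two selection theorems of T.~Yagasaki. The first is a necessary and sufficient condition for two smooth, or continuous, families of volume forms on a noncompact manifold $M$ to be related by a family of end-fixing diffeomorphisms. The smooth version extends to all submersions and contains the theorems of Pelayo and Tang. The second is a section of the end charge homomorphism which is a continuous group homomorphism, so that $\D_{E}(M;\omega)\cong\ker c^\omega\rtimes\Ss(M;\omega)$. Such sections can be chosen continuously in $\omega$ as long as the set of finite ends is fixed. They can be chosen continuously for all $\omega$ if and only if $M$ has at most two ends.
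\end{abstract}

\maketitle

\section{Introduction}

This article concerns the way in which diffeomorphisms of a noncompact manifold move volume toward its ends. T.~Yagasaki \cite{Ya2} proved a realization theorem for such volume transfer. He deduced from it a version of Moser's theorem with continuous parameters and a continuous section of the end charge homomorphism. Here we prove a realization theorem which holds on an arbitrary foliated manifold and whose hypothesis is necessary as well as sufficient (Theorem~\ref{main}). We then use it to sharpen both selection theorems (Theorems~\ref{thm_v}, \ref{thm_s} and~\ref{thm_d}).

Suppose $M$ is a noncompact connected oriented $C^\infty$ $n$-manifold, possibly with boundary, and $E_M$ is its space of ends. We write $\V(M)$ for the space of positive volume forms, $\D_E(M)$ for the group of orientation-preserving diffeomorphisms which fix every end, and $\D_\partial(M)_1$ for the identity path-component of the group of diffeomorphisms which fix $\partial M$ pointwise. The groups $\D_E(M;\mu)$ and $\D_\partial(M;\mu)_1$ are defined in the same way from $\mu$-preserving diffeomorphisms. All these spaces carry the compact-open $C^\infty$ topology. Let $\B_c(M)$ be the algebra of Borel sets with compact frontier, and let $E_C\subset E_M$ be the set of ends of $C\in\B_c(M)$. The ends having a neighborhood of finite $\mu$-volume form an open set $E_M^\mu$. For $F$ open in $E_M$ we put $\V(M;F)=\{\mu\mid E^\mu_M=F\}$.

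The first problem is to decide when two families $\mu_p,\nu_p$ of volume forms are related by a family of diffeomorphisms. On compact manifolds equality of total volumes suffices, by Moser \cite{Mo} and Banyaga \cite{Ba}. Greene and Shiohama \cite{GS} treated a single pair of forms on $M$. Following Berlanga's work on measures \cite{Be}, Yagasaki \cite[Theorem 1.1]{Ya2} treated continuous families in $\V(M;F)$, in a finer topology for which the finite volumes $\mu_p(C)$ and $\nu_p(C)$ are continuous in $p$. Pelayo and Tang \cite{PT1} obtained smooth families over a compact base, assuming that these volumes are continuous and have smooth difference. In \cite{PT2} they extended this to fiber bundles over a compact base which carry an exhaustion function compatible with the local trivializations. All these conditions on families are sufficient only. The exact condition uses the following notion.

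A \emph{transfer} from $\mu$ to $\nu$ is a finitely additive function $a:\B_c(M)\to\R$ such that
\[ a(M)=0,\qquad \nu(C)=\mu(C)+a(C)\quad(C\in\B_c(M)), \]
where both sides of the last equation may be infinite. Each $h\in\D_E(M)$ defines a transfer from $\mu$ to $h_*\mu$, namely the mass that $h$ carries into $C$:
\[ c^\mu_h(C)=\mu(h^{-1}(C)-C)-\mu(C-h^{-1}(C)). \]
Let $\T(M)$ be the set of triples $(\mu,\nu,a)$ in which $a$ is a transfer from $\mu$ to $\nu$. A family of triples is continuous (smooth) if $\mu_p$, $\nu_p$ and each number $a_p(C)$ are continuous (smooth) in $p$. For forms and diffeomorphisms, smoothness means joint smoothness in $p$ and $x\in M$.

\begin{theorem}\label{thm_v}
Suppose $P$ is a topological space (resp.\ a smooth manifold) and $(\mu,\nu,a):P\to\T(M)$ is continuous (resp.\ smooth). Then there is a continuous (resp.\ smooth) map $h:P\to\D_\partial(M)_1$ such that for each $p\in P$
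\[ \text{{\rm(1)} ${h_p}_*\mu_p=\nu_p$,\qquad {\rm(2)} $c^{\mu_p}_{h_p}=a_p$,\qquad {\rm(3)} $h_p=id_M$ if $a_p=0$.} \]
Conversely, if $\mu:P\to\V(M)$ and $h:P\to\D_E(M)$ are continuous (resp.\ smooth), then so is $(\mu,h_*\mu,c^\mu_h):P\to\T(M)$.
\end{theorem}

Volumes may thus jump with $p$, and finite ends may become infinite. The continuous case can also be extracted from \cite[Theorem 3.1]{Ya2}, although it is not stated there. The smooth case is the new part.

\begin{cor}\label{cor_v}
Suppose $\mu,\nu:P\to\V(M)$ are continuous (resp.\ smooth) and $\mu_p(M)=\nu_p(M)$ for all $p$. Consider continuous (resp.\ smooth) maps $h:P\to\D_\partial(M)_1$ with ${h_p}_*\mu_p=\nu_p$.
\begin{itemize}
\item[(1)] If all $\mu_p,\nu_p$ lie in $\V(M;F)$, then $h$ exists if and only if $\nu_p(C)-\mu_p(C)$ is continuous (resp.\ smooth) in $p$ whenever $E_C\subset F$.
\item[(2)] If $M$ has one end, then $h$ always exists.
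\end{itemize}
In both cases one can arrange that $h_p=id_M$ whenever $\mu_p=\nu_p$.
\end{cor}

The realization theorem needs no local triviality. For an arbitrary foliation it shows that two leafwise volume forms $\mu,\nu$ are isotopic along the leaves exactly when $\nu-\mu$ has a primitive satisfying the conservation law \eqref{bal}. Invariant transverse measures near infinity take over the role of the ends. On a compact manifold the law is automatic, and one recovers the leafwise Moser lemma of Ghys \cite{Gh} and Hector--Mac\'\i as--Saralegi \cite{HMS}. For submersions we obtain the following.

\begin{cor}\label{cor_sub}
Suppose $\pi:W\to P$ is a submersion with oriented fibers and $\mu,\nu$ are smooth fiberwise volume forms.
\begin{itemize}
\item[(1)] If $\mu$ and $\nu$ are fiberwise isotopic over a neighborhood of each point of $P$, then they are fiberwise isotopic over $P$.
\item[(2)] If every fiber is connected and has one end, then $\mu$ and $\nu$ are fiberwise isotopic if and only if they give each fiber the same volume in $(0,\infty]$.
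\end{itemize}
\end{cor}

Corollaries \ref{cor_v}\,(1) and \ref{cor_sub}\,(1) contain the main theorem of \cite{PT2}. They remove from it the compactness of the base, the compatible exhaustion and the continuity of the individual volumes.

The second problem concerns the group $\D_E(M;\omega)$. The transfers from $\omega$ to itself are the end charges of Alpern and Prasad \cite{AP}. They are the finitely additive functions on the clopen subsets of $E_M$ which vanish on $E_M$ and on the clopen subsets of $F=E^\omega_M$. With pointwise convergence they form a topological vector space, denoted by $\Ss(M;\omega)$ or $\Ss(M;F)$. The map $c^\omega:\D_E(M;\omega)\to\Ss(M;\omega)$ is the end charge homomorphism. The sections of $c^\omega$ constructed in \cite{Ya2}, and in \cite{Ya1} for homeomorphisms, are continuous but not homomorphic. We show that the group extension itself splits.

\begin{theorem}\label{thm_s}
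For every open set $F\subset E_M$ there is a continuous map
\[ s:\V(M;F)\times\Ss(M;F)\to\D_\partial(M)_1 \]
such that, for each $\mu$, the map $s_\mu=s(\mu,\cdot)$ is a group homomorphism into $\D_\partial(M;\mu)_1$ and $c^\mu\circ s_\mu=id$.
\end{theorem}

\begin{cor}\label{cor_s}
For every $\omega\in\V(M)$ there is an isomorphism of topological groups $\D_E(M;\omega)\cong\ker c^\omega\rtimes\Ss(M;\omega)$.
\end{cor}

The non-homomorphic selection in \cite[Theorem 1.2]{Ya2} allows the set of finite ends to vary. The next theorem decides when a homomorphic selection can do the same. Put $\mathcal P(M)=\{(\mu,c)\in\V(M)\times\Ss(M;\emptyset)\mid c\in\Ss(M;\mu)\}$.

\begin{theorem}\label{thm_d}
There is a continuous map $s:\mathcal P(M)\to\D_E(M)$ such that each $s_\mu$ is a homomorphic section of $c^\mu:\D_E(M;\mu)\to\Ss(M;\mu)$ if and only if $M$ has at most two ends.
\end{theorem}

Our proof alternates between two volume forms along an exhaustion, as do those in \cite{Be,Ya2}. We carry out the alternation on $(n-1)$-forms instead of diffeomorphisms. Each step is then a convex problem, to which partitions of unity and the Hahn--Banach method of Sullivan \cite{Su} apply. Translation along a tube, which is used for Theorem~\ref{thm_s}, is also a familiar device (cf.\ \cite{Mc}).

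Section 2 collects basic facts on transfers, foliations and flux. Section 3 contains the realization theorem, and Section 4 the proofs of the results stated above. Two topological lemmas are proved in the Appendix.

\section{Preliminaries}

\subsection{Conventions}
Manifolds are separable and metrizable, $n\ge1$, and parameter manifolds have no boundary. The symbols $\Int A$ and $\Fr A$ denote the topological interior and frontier of a subset $A$, and $1_A$ denotes its characteristic function. ``Near $A$'' means on a neighborhood of $A$. We use without comment that the flow of a complete time-dependent vector field depends continuously on the field in the compact-open $C^\infty$ topology.

\subsection{Ends and volume transfer}
The space $E_M$ is compact, metrizable and $0$-dimensional, and its clopen subsets are the sets $E_C$. We have $E_C=E_D$ if and only if $C\Delta D$ is relatively compact, and $\mu(C)<\infty$ if and only if $E_C\subset E_M^\mu$ (see \cite[Section 2.2]{Ya2}). If $E_C=E_D$, every transfer satisfies $a(C)-a(D)=\int(1_C-1_D)(\nu-\mu)$. Since $E_M$ has countably many clopen subsets, $\T(M)$ embeds in $\V(M)^2\times\R^{\mathbb N}$. In particular it is metrizable.

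It is convenient to replace sets by functions. Let $\A(M)$ be the space of $\psi\in C^\infty(M)$ such that $d\psi$ has compact support. Such a function has a constant value $\psi(e)$ near each end $e$, and outside a compact set it equals a finite sum $\sum r_i1_{C_i}$ with $C_i\in\B_c(M)$. Conversely, each $1_C$ agrees outside a compact set with some nonnegative $\psi\in\A(M)$. Hence the formula
\[ \textstyle a(\psi)=\sum r_i\,a(C_i)+\int\big(\psi-\sum r_i1_{C_i}\big)(\nu-\mu) \]
identifies the transfers from $\mu$ to $\nu$ with the linear functionals $a$ on $\A(M)$ such that
\begin{equation}\label{tr}
a(1)=0,\qquad \int\psi\nu=\int\psi\mu+a(\psi)\quad(0\le\psi\in\A(M)).
\end{equation}
Continuity and smoothness of a family may be tested on the numbers $a_p(\psi)$. For $g,h\in\D_E(M)$ we have
\begin{equation}\label{coc}
c^\mu_h(\psi)=\int(\psi\circ h-\psi)\,\mu,\qquad c^\mu_{gh}=c^{h_*\mu}_g+c^\mu_h .
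\end{equation}

\begin{lemma}\label{lem_supp}
Let $\psi\in\A(M)$ and $h_0\in\D_E(M)$. For all $h\in\D_E(M)$ close to $h_0$, the functions $\psi\circ h-\psi$ are supported in one compact set.
\end{lemma}

\begin{proof}
Choose a compact set $L$ which contains $\supp d\psi$ and $h^{-1}(\supp d\psi)$ for all $h$ close to $h_0$. Enlarge it so that no component of $M-L$ is relatively compact. On $M-L$ the function $\psi\circ h-\psi$ is locally constant, and it vanishes near every end. So it vanishes on $M-L$.
\end{proof}

A \emph{tube} is a proper orientation-preserving embedding of $\R\times D^{n-1}$ in $M$ whose image misses $\partial M$. We denote its coordinates by $(u,y)$. It converges to ends $e^\pm$ as $u\to\pm\infty$. Let $\delta_e$ be the unit point mass at an end $e$.

\begin{lemma}\label{lem_tube}
For each open $F\subset E_M$ there are a locally finite family of disjoint tubes $T_i$, with ends $e_i^\pm$, and linear functionals $t_i$ on $\Ss(M;F)$ such that
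\begin{itemize}
\item[(1)] $C\cap\bigcup_iT_i$ is relatively compact whenever $C\in\B_c(M)$ and $E_C\subset F$,
\item[(2)] each $t_i$ is a finite linear combination of evaluations on clopen sets,
\item[(3)] $c=\sum_it_i(c)(\delta_{e_i^+}-\delta_{e_i^-})$ for every $c\in\Ss(M;F)$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. By local finiteness, the sum in (3) is finite on each clopen set. Fix a smooth function $\rho(y)\ge0$ of integral $1$, supported in the interior of $D^{n-1}$. Let $\kappa_i$ be the closed $(n-1)$-form equal to $\rho(y)\,dy$ on $T_i$ and to $0$ elsewhere. Then $\int d\psi\wedge\kappa_i=\psi(e_i^+)-\psi(e_i^-)$. Thus $\kappa(c)=\sum_it_i(c)\kappa_i$ is continuous and linear in $c$, and
\begin{equation}\label{kap}
d\kappa(c)=0,\qquad\int d\psi\wedge\kappa(c)=c(\psi)\quad(\psi\in\A(M)).
\end{equation}

\subsection{Foliations and invariant measures}
Suppose $W$ is a manifold, possibly with boundary, and $\F$ is a smooth oriented $n$-dimensional foliation transverse to $\partial W$. Its charts have the form $Q\times T$, where $Q$ is $(0,1)^n$ or $[0,1)\times(0,1)^{n-1}$ and $T$ is a transversal. One example is $M$, regarded as a single leaf. Another is given by a submersion $\pi:W\to P$ with fibers $W_p$; here we always assume that $\pi|_{\partial W}$ is also a submersion.

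All forms on $W$, and the operator $d$, are leafwise. Let $\V(W)$ be the set of positive smooth $n$-forms. Let $\Omega^{n-1}_\partial(W)$ be the space of smooth $(n-1)$-forms which are zero at every point of $\partial W$.

An \emph{invariant measure} on an open set $U\subset W$ is a positive linear functional $\tau$ on the continuous $n$-forms with compact support in $U$ such that $\tau(d\eta)=0$ for all $\eta\in\Omega_\partial^{n-1}(W)$ with compact support in $U$. By the Riesz theorem, $\tau$ extends to nonnegative Borel $n$-forms, with values in $[0,\infty]$.

These functionals correspond to the holonomy invariant transverse measures of $\F|_U$ (cf.\ \cite{Su}). Indeed, in a chart write $\tau(f\,dx)=\int f\,dm$. Then $\int\partial_{x_i}f\,dm=0$ for all test functions $f$ vanishing on $\partial W$. So away from $\partial W$ the measure $m$ is the product of Lebesgue measure and a measure on $T$. Testing with $f=x_1g$ then shows that $m(\partial W)=0$. In particular, when $W=M$,
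\begin{equation}\label{one}
\tau(\theta)=\int_Uw\,\theta\quad\text{for a locally constant function $w\ge0$ on $U$.}
\end{equation}

The next lemma is also proved in the Appendix.

\begin{lemma}\label{lem_prim}
Suppose $W=M$, or $\F$ is given by a submersion whose fibers are connected and have one end. Then $d:\Omega^{n-1}_\partial(W)\to\Omega^n(W)$ has a continuous linear right inverse $R$.
\end{lemma}

\subsection{Flux of an isotopy}
An \emph{isotopy} of $W$ is a smooth family of diffeomorphisms $h_t$ $(0\le t\le1)$ with $h_0=id$ whose generating vector field $X_t$ is tangent to $\F$ and zero on $\partial W$. Two forms $\mu,\nu\in\V(W)$ are \emph{isotopic} if ${h_1}_*\mu=\nu$ for some isotopy. With $\mu_t={h_t}_*\mu$, define
\[ \Fl^\mu(h)=-\int_0^1\iota(X_t)\mu_t\,dt\ \in\ \Omega^{n-1}_\partial(W). \]
On an open set $U$, this form depends only on the maps $h_t^{-1}|_U$, because they determine $\mu_t$ and $X_t$ on $U$. From $\dot\mu_t=-d\,\iota(X_t)\mu_t$ we get
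\begin{equation}\label{fl1}
{h_1}_*\mu=\mu+d\Fl^\mu(h).
\end{equation}
When $W=M$, put $a_\alpha(\psi)=-\int d\psi\wedge\alpha$ for $\alpha\in\Omega^{n-1}_\partial(M)$ and $\psi\in\A(M)$. Since $\frac{d}{dt}c^\mu_{h_t}(\psi)=\int(X_t\psi)\mu_t=\int d\psi\wedge\iota(X_t)\mu_t$, we have
\begin{equation}\label{fl2}
c^\mu_{h_1}=a_\alpha\quad\text{for }\alpha=\Fl^\mu(h).
\end{equation}

\section{Realization theorem for flux forms}

Throughout this section $\mu\in\V(W)$, $\alpha\in\Omega^{n-1}_\partial(W)$, and $\nu=\mu+d\alpha$ is assumed to be positive. By \eqref{fl1} this is necessary for $\alpha$ to be a flux.

\subsection{Balanced pairs and cut-offs}

\begin{defi}
The pair $(\mu,\alpha)$ is \emph{balanced} if
\begin{equation}\label{bal}
\tau(\psi\nu)=\tau(\psi\mu)-\tau(d\psi\wedge\alpha)
\end{equation}
for every compact set $K\subset W$, every invariant measure $\tau$ on $W-K$, and every smooth $\psi:W\to[0,1]$ which is $0$ near $K$ and $1$ outside a compact set.
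\end{defi}

The last term of \eqref{bal} is finite, while the other two may be infinite. Clearly $(\mu,\alpha)$ is balanced if and only if $(\nu,-\alpha)$ is.

\begin{remark}\label{rem_one}
If $W=M$ and $a_\alpha$ is a transfer from $\mu$ to $\nu$, then $(\mu,\alpha)$ is balanced. Indeed, by \eqref{one}, equation \eqref{bal} is \eqref{tr} for the function $w\psi\in\A(M)$. The converse follows from Theorem~\ref{main} below and \eqref{fl2}.
\end{remark}

\begin{defi}
A \emph{cut-off} of $(\mu,\alpha)$ at a compact set $K$ is a form $\beta\in\Omega_\partial^{n-1}(W)$ with compact support such that $\beta=\alpha$ near $K$ and $\mu+d\beta>0$ on $W$.
\end{defi}

\begin{lemma}\label{lem_HB}
A balanced pair has a cut-off at every compact set $K$.
\end{lemma}

\begin{proof}
Put $U=W-K$ and choose $\psi$ as in \eqref{bal}. Let $\lambda=\psi\mu+(1-\psi)\nu>0$. Write $d\psi\wedge\alpha=f\lambda$, so that $f$ has compact support in $U$. Then
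\[ \mu+d\big((1-\psi)\alpha\big)=(1-f)\lambda. \]
It suffices to find $\eta\in\Omega_\partial^{n-1}(W)$ with compact support in $U$ such that $1-f+d\eta/\lambda>0$, for then $(1-\psi)\alpha+\eta$ is a cut-off. Suppose there is no such $\eta$.

Exhaust $U$ by compact sets $L_j\subset\Int L_{j+1}$ with $\supp f\subset L_1$. The functions $1-f+d\eta/\lambda$ with $\supp\eta\subset\Int L_j$ equal $1$ outside $L_j$. Hence their restrictions form an affine subspace of $C^0(L_j)$ which misses the open cone of strictly positive functions. The Hahn--Banach and Riesz theorems give a probability measure $m_j$ on $L_j$ such that
\[ \int(1-f)\,dm_j\le0,\qquad\int(d\eta/\lambda)\,dm_j=0\quad(\supp\eta\subset\Int L_j). \]
A subsequence converges, on continuous functions with compact support in $U$, to a measure $m$ with $m(U)\le1\le\int f\,dm$. Then $\tau(\theta)=\int(\theta/\lambda)\,dm$ is a nonzero invariant measure on $U$. By \eqref{bal},
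\[ 0\ \ge\ \tau(\lambda)-\tau(d\psi\wedge\alpha)=\tau((1-\psi)\nu)+\tau(\psi\nu)=\tau(\nu)\ >\ 0, \]
a contradiction.
\end{proof}

\subsection{Fundamental deformation lemmas}
To cover continuous parameters, in this subsection we also allow the following \emph{continuous case}. Here $W=P\times M$, where $P$ is a metrizable space, and $\pi$ is the projection to $P$. Forms and isotopies are continuous families of smooth forms and isotopies on $M$. For subsets of $W$, the word ``compact'' is to be read as ``closed and, locally over $P$, contained in $P\times L$ for some compact $L\subset M$''. Since $P$ is paracompact, each such set has a neighborhood of the same kind. Countably many such sets exhaust $W$.

\begin{lemma}\label{lem_fam}
Suppose $\F$ is given by a submersion $\pi:W\to P$, or we are in the continuous case. If $(\mu,\alpha)$ is balanced on each fiber, then it has a cut-off at every compact set $K$. The cut-off can be chosen to vanish on each fiber on which $\alpha$ vanishes identically.
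\end{lemma}

\begin{proof}
Consider first a submersion. Fix a smooth function $\chi$ with compact support which is $1$ near $K$. Let $p\in\pi(\supp\chi)$. Lemma~\ref{lem_HB} gives a cut-off on $W_p$ at $K\cap W_p$. It differs from $\chi\alpha|_{W_p}$ by a form with compact support in $W_p-K$. Using charts, extend this difference to $\eta^p\in\Omega^{n-1}_\partial(W)$ with compact support in $W-K$. If $\alpha|_{W_p}=0$, take $\eta^p=0$. Put $\beta^p=\chi\alpha+\eta^p$.

The set where $\mu+d\beta^p\le0$ is compact and misses $W_p$. So it misses $\pi^{-1}(U_p)$ for some open neighborhood $U_p$ of $p$. If $\alpha|_{W_p}\ne0$, shrink $U_p$ so that $\alpha|_{W_q}\ne0$ for all $q\in U_p$. Finitely many sets $U_{p_i}$, together with $P-\pi(\supp\chi)$, cover $P$. Take a subordinate partition of unity, let $\phi_i$ be the function belonging to $U_{p_i}$, and set
\[ \textstyle\beta=\sum_i(\phi_i\circ\pi)\,\beta^{p_i}. \]
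The coefficients are constant on fibers. Hence on each fiber $\mu+d\beta$ is a convex combination of positive forms. The other required properties hold by construction.

In the continuous case, given $p\in P$, choose a compact $L\subset M$ such that $K$ lies in $P\times L$ over a neighborhood of $p$. Take $\chi\in C_c^\infty(M)$ equal to $1$ near $L$. Write a cut-off of $(\mu_p,\alpha_p)$ at $L$ as $\chi\alpha_p+\eta^p$, with $\eta^p=0$ if $\alpha_p=0$. Then $\beta^p_q=\chi\alpha_q+\eta^p$ is a cut-off of $(\mu_q,\alpha_q)$ at $L$ for all $q$ in a smaller neighborhood $U_p$. Shrink $U_p$ as before, and combine the forms $\beta^p$ by a locally finite partition of unity on $P$.
\end{proof}

\begin{lemma}\label{lem_alt}
Suppose $(\mu,\alpha)$ and $(\nu,-\alpha)$ have cut-offs at every compact set. Then $\alpha=\Fl^\mu(h)$ for some isotopy $h$. If the cut-offs are those of Lemma~\ref{lem_fam}, then $h_t=id$ on each fiber on which $\alpha$ vanishes identically.
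\end{lemma}

\begin{proof}
Choose inductively compact sets $K_k\subset\Int K_{k+1}$ $(k\ge1)$ exhausting $W$, and forms $\beta_k\in\Omega_\partial^{n-1}(W)$, such that $\beta_k=\alpha$ near $K_k$, $\supp\beta_k\subset\Int K_{k+1}$, and
\[ \mu+d\beta_k>0\quad(k\text{ odd}),\qquad\nu-d\beta_k>0\quad(k\text{ even}). \]
Define
\[ \gamma=\begin{cases}\alpha&\text{on }K_1,\\ \beta_k&\text{on }K_{k+1}-K_k,\ k\text{ odd},\\ \alpha-\beta_k&\text{on }K_{k+1}-K_k,\ k\text{ even}.\end{cases} \]
Near $\Fr K_k$ we have $\gamma=\alpha$ if $k$ is odd, and $\gamma=0$ if $k$ is even. Hence $\gamma\in\Omega_\partial^{n-1}(W)$. The form $\lambda=\mu+d\gamma$ is positive, since on the three types of regions it equals $\nu$, $\mu+d\beta_k$ and $\nu-d\beta_k$ respectively.

We now apply Moser's method twice. The forms $\mu_t=\mu+t\,d\gamma$ $(0\le t\le 1)$ are positive. Define a leafwise vector field by $\iota(X_t)\mu_t=-\gamma$. It vanishes on $\partial W$ and near every $\Fr K_{2k}$. So each trajectory stays in a compact set, in both time directions, and $X_t$ generates an isotopy $f_t$. Since
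\[ \tfrac d{dt}f_t^*\mu_t=f_t^*\big(d\gamma+d\,\iota(X_t)\mu_t\big)=0, \]
we have ${f_t}_*\mu=\mu_t$ and $\Fl^\mu(f)=\gamma$.

The form $\alpha-\gamma$ vanishes near every $\Fr K_{2k+1}$, and $\lambda+d(\alpha-\gamma)=\nu$. The same argument gives an isotopy $g$ with $\Fl^\lambda(g)=\alpha-\gamma$. Let $h$ run first through $f_t$ and then through $g_tf_1$, with a smooth reparametrization of time. Its flux is $\gamma+(\alpha-\gamma)=\alpha$. On a fiber where $\alpha$ and all $\beta_k$ vanish, both vector fields vanish.
\end{proof}

\subsection{Main realization theorem}

\begin{theorem}\label{main}
Suppose $W$ is a manifold with an oriented $n$-dimensional foliation $\F$ transverse to $\partial W$. Let $\mu\in\V(W)$ and $\alpha\in\Omega_\partial^{n-1}(W)$, with $\nu=\mu+d\alpha>0$.

{\bf[1]} The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\alpha=\Fl^\mu(h)$ for some isotopy $h$ of $W$.
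\item[(b)] $(\mu,\alpha)$ is balanced.
\item[(c)] $(\mu,\alpha)$ and $(\nu,-\alpha)$ have cut-offs at every compact set.
\end{itemize}
In particular, two forms $\mu,\nu\in\V(W)$ are isotopic if and only if $\nu=\mu+d\alpha$ for some balanced pair $(\mu,\alpha)$.

{\bf[2]} If $\F$ is given by a submersion, these conditions hold if and only if $(\mu,\alpha)$ is balanced on each fiber. One can then take $h_t=id$ on each fiber on which $\alpha$ vanishes identically.
\end{theorem}

\begin{proof}
{\bf[1]} Lemmas \ref{lem_HB} and \ref{lem_alt} give (b)$\Rightarrow$(c)$\Rightarrow$(a).

(a)$\Rightarrow$(c). Let $X_t$ generate $h$, and let $K'$ be a compact neighborhood of a compact set $K$. Choose a smooth function $\chi$ with compact support which is $1$ on the compact set $\bigcup_{s,t}h_sh_t^{-1}(K')$. Let $g$ be the isotopy generated by $\chi X_t$. For $x\in K'$ the curve $s\mapsto h_sh_t^{-1}(x)$ is a trajectory of both fields, so $g_t^{-1}=h_t^{-1}$ on $K'$. Hence $\Fl^\mu(g)$ equals $\alpha$ near $K$. It has compact support, and by \eqref{fl1} it is a cut-off of $(\mu,\alpha)$.

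Next put $k_t=h_tg_t^{-1}$. Then $k_t^{-1}$ is the identity on $K'$, and equals $h_t^{-1}$ outside the compact set $\bigcup_th_t(\supp\chi)$. So $\beta=\Fl^\mu(k)-\alpha$ has compact support and equals $-\alpha$ near $K$. Moreover $\nu+d\beta={k_1}_*\mu>0$. Thus $\beta$ is a cut-off of $(\nu,-\alpha)$.

(c)$\Rightarrow$(b). Let $K,\tau,\psi$ be as in \eqref{bal}. Let $\beta$ be a cut-off of $(\mu,\alpha)$ at a compact set $L\supset\supp(1-\psi)$. The form $\psi\beta$ has compact support in $W-K$, so $\tau(\psi\,d\beta)=-\tau(d\psi\wedge\beta)=-\tau(d\psi\wedge\alpha)$. Therefore
\[ \tau(\psi\mu)-\tau(d\psi\wedge\alpha)=\tau\big(\psi(\mu+d\beta)\big)\ \ge\ \tau(1_L\psi\nu). \]
Letting $L$ exhaust $W$ gives one inequality in \eqref{bal}. The pair $(\nu,-\alpha)$ gives the other. The last assertion of [1] follows from \eqref{fl1}.

{\bf[2]} Condition (a) passes to each fiber, where it implies (b). The converse and the normalization follow from Lemmas \ref{lem_fam} and \ref{lem_alt}.
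\end{proof}

\begin{remark}
For a general foliation it is not enough to test the leaves one at a time. Let $W=[0,1)\times T^2$, foliated by the products of $[0,1)$ with the lines of a fixed irrational slope. Let $u$ be the first coordinate and $\vartheta$ the length form on the lines. Take $\mu=du\wedge\vartheta$ and $\alpha=u\vartheta$, so that $\nu=2\mu$. Each leaf has one end and infinite volume, so the pair is balanced on each leaf. However, Lebesgue measure on $W$ defines an invariant measure with $0<\tau(\mu)<\infty$, and \eqref{bal} fails for $\psi=1$.
\end{remark}

\section{Proof of Theorems 1.1, 1.2 and 1.3}

\subsection{Proof of Theorem 1.1}

\begin{proof}[\bf Proof of Theorem \ref{thm_v}]
Let $R$ be as in Lemma~\ref{lem_prim}, and let $\kappa$ be as in \eqref{kap} for $F=\emptyset$. Given $(\mu,\nu,a)\in\T(M)$, put
\[ \alpha_0=R(\nu-\mu),\qquad c=a-a_{\alpha_0},\qquad\alpha=\alpha_0-\kappa(c). \]
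Here $c$ vanishes on constants and, by Stokes' theorem, on functions with compact support. So $c\in\Ss(M;\emptyset)$ and $\alpha$ is defined. By \eqref{kap} we have $d\alpha=\nu-\mu$ and $a_\alpha=a$. Thus $(\mu,\alpha)$ is balanced, by Remark~\ref{rem_one}. If $a=0$, then $\mu=\nu$ and $\alpha=0$.

The form $\alpha$ is a continuous linear function of $(\nu-\mu,a)$, and on each compact set it involves only finitely many values of $a$. Hence continuous (resp.\ smooth) families of triples give continuous (resp.\ smooth) families $\alpha_p$.

In the smooth case, apply Theorem~\ref{main}\,[2] to $P\times M\to P$. In the continuous case it suffices to treat the metrizable space $P=\T(M)$, and we apply Lemmas \ref{lem_fam} and \ref{lem_alt}. In both cases we obtain a family of isotopies with fluxes $\alpha_p$, stationary when $\alpha_p=0$. Their time-one maps satisfy (1)--(3), by \eqref{fl1} and \eqref{fl2}.

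The converse follows from \eqref{coc} and Lemma~\ref{lem_supp}.
\end{proof}

For $F$ open in $E_M$, let $\A_F$ be the space of $\psi\in\A(M)$ with $\psi(e)=0$ for all $e\notin F$. If $\mu\in\V(M;F)$, a function in $\A(M)$ is $\mu$-integrable exactly when it lies in $\A_F$. Fix a linear projection $q:\A(M)\to\A_F$. When $F\ne E_M$ we have $1\notin\A_F$, and we choose $q$ with $q(1)=0$.

\begin{proof}[\bf Proof of Corollary \ref{cor_v}]
(1) Necessity follows from the converse part of Theorem~\ref{thm_v}. For sufficiency put $a_p(\psi)=\int q(\psi)(\nu_p-\mu_p)$. This satisfies \eqref{tr}, and it is continuous (resp.\ smooth) in $p$ by hypothesis. Apply Theorem~\ref{thm_v}.

(2) If $e$ is the only end, use $a_p(\psi)=\int(\psi-\psi(e))(\nu_p-\mu_p)$. The integrand has compact support, and \eqref{tr} follows from $\mu_p(M)=\nu_p(M)$.

In both cases $a_p=0$ when $\mu_p=\nu_p$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor_sub}]
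(1) Let $\alpha_i$ be the fluxes of isotopies from $\mu$ to $\nu$ over the members of an open cover of $P$. Take a subordinate partition of unity $\phi_i$ and put $\alpha=\sum(\phi_i\circ\pi)\alpha_i$. Then $d\alpha=\nu-\mu$. On each fiber, \eqref{bal} is preserved by convex combinations of primitives of $\nu-\mu$. So Theorem~\ref{main}\,[2] applies.

(2) Necessity is clear. Conversely, let $\alpha=R(\nu-\mu)$. On a fiber $W_p$, every function in $\A(W_p)$ is a constant plus a function with compact support. By Stokes' theorem and the equality of volumes, $\alpha|_{W_p}$ therefore defines a transfer. Apply Remark~\ref{rem_one} and Theorem~\ref{main}\,[2].
\end{proof}

\subsection{Proof of Theorem 1.2}
Flows along disjoint tubes commute, but the volume-preserving ones need not be complete. We first use Theorem~\ref{thm_v} to move enough volume into the tubes.

\begin{proof}[\bf Proof of Theorem \ref{thm_s}]
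If $F=E_M$, then $\Ss(M;F)=0$. Assume $F\neq E_M$, and take $T_i$, $t_i$ and $\kappa$ as in Lemma~\ref{lem_tube} and \eqref{kap}. Put
\[ \textstyle\xi=\sum_idu\wedge\kappa_i\ \ge0,\qquad b(\psi)=\int q(\psi)\,\xi . \]
The integrand has compact support by Lemma~\ref{lem_tube}\,(1). For every $\mu\in\V(M;F)$, the functional $b$ is a transfer from $\mu$ to $\mu+\xi$. Indeed, \eqref{tr} is clear for $\psi\in\A_F$, and for any other $\psi\ge0$ both sides are infinite. Since $b$ does not depend on $\mu$, Theorem~\ref{thm_v} gives a continuous map $\sigma:\V(M;F)\to\D_\partial(M)_1$ with ${\sigma_\mu}_*\mu=\mu+\xi$.

For $c\in\Ss(M;F)$ define a vector field $Y_{\mu,c}$ by $\iota(Y_{\mu,c})(\mu+\xi)=\kappa(c)$. It is continuous in $(\mu,c)$ and vanishes outside the tubes. If $\mu=w\,du\wedge dy$ on $T_i$, then
\[ Y_{\mu,c}=t_i(c)\,\frac{\rho}{w+\rho}\,\frac{\partial}{\partial u}\qquad\text{on }T_i . \]
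The coefficient is bounded on $T_i$, so the field is complete. Let $\varphi_{\mu,c}$ be its time-one map. It preserves $\mu+\xi$, because $\kappa(c)$ is closed. The flow has flux $-\kappa(c)$, so $\varphi_{\mu,c}$ has end charge $c$ by \eqref{kap} and \eqref{fl2}. On $T_i$ it is the time-$t_i(c)$ map of a flow independent of $c$. Hence $\varphi_{\mu,c+c'}=\varphi_{\mu,c}\varphi_{\mu,c'}$.

Set $s_\mu(c)=\sigma_\mu^{-1}\varphi_{\mu,c}\,\sigma_\mu$. This is continuous in $(\mu,c)$, homomorphic in $c$, and preserves $\mu$. Its end charge is $c$ by \eqref{coc}. The path $t\mapsto s_\mu(tc)$ shows that it lies in $\D_\partial(M;\mu)_1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor_s}]
Let $c$ act on $\ker c^\omega$ by conjugation with $s_\omega(c)$. Then $(k,c)\mapsto k\,s_\omega(c)$ is a continuous isomorphism, with continuous inverse $h\mapsto(h\,s_\omega(-c^\omega_h),c_h^\omega)$.
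\end{proof}

\subsection{Proof of Theorem 1.3}
The obstruction comes from the following inequality.

\begin{lemma}\label{lem_tri}
Suppose $M$ is the disjoint union of $C_1,C_2,C_3\in\B_c(M)$, and $f_1,f_2,f_3\in\D_E(M;\mu)$ satisfy $f_1f_2f_3=id_M$. Then
\[ \textstyle c^\mu_{f_3}(C_2)\le\sum_{i=1}^3\mu\big(C_i\,\Delta\,f_i^{-1}(C_i)\big). \]
\end{lemma}

\begin{proof}
Put $A=C_1\cap f_3^{-1}(C_2)$. Then
\[ c^\mu_{f_3}(C_2)\le\mu(f_3^{-1}(C_2)-C_2)\le\mu(A)+\mu(C_3-f_3^{-1}(C_3)). \]
For $x\in A$ consider $y=f_2f_3(x)=f_1^{-1}(x)$. If $y\notin C_2$, then $f_3(x)\in C_2-f_2^{-1}(C_2)$. If $y\in C_2$, then $f_1^{-1}(x)\in f_1^{-1}(C_1)-C_1$. Since $f_1$ and $f_3$ preserve $\mu$, it follows that $\mu(A)\le\mu(C_2-f_2^{-1}(C_2))+\mu(f_1^{-1}(C_1)-C_1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_d}]
{\bf[1]} Suppose $M$ has at least three ends and $s$ exists. Partition $M$ into $C_1,C_2,C_3\in\B_c(M)$, with ends $e_i\in E_{C_i}$. Choose $\psi_i\in\A(M)$ equal to $1_{C_i}$ outside a compact set. Put
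\[ c_1=\delta_{e_3}-\delta_{e_2},\qquad c_2=\delta_{e_1}-\delta_{e_3},\qquad c_3=\delta_{e_2}-\delta_{e_1}. \]
Let $\mathcal W_i$ be the set of $\mu$ for which both ends $e_j$ $(j\ne i)$ have infinite volume. The volume of an open set is lower semicontinuous in $\mu$, and each end has a countable neighborhood base. So $\mathcal W_i$ is a $G_\delta$ subset of $\V(M)$.

For $\mu\in\mathcal W_i$ let $g_i=s_\mu(c_i)$, and define
\[ r_i(\mu)=\inf_{N\ge1}\frac1N\int|\psi_i\circ g_i^N-\psi_i|\,\mu=\lim_{N\to\infty}\frac1N\,\mu\big(C_i\,\Delta\,g_i^{-N}(C_i)\big). \]
The two expressions agree, because the integrals are subadditive in $N$ and differ from $\mu(C_i\Delta g_i^{-N}(C_i))$ by at most $2\int|\psi_i-1_{C_i}|\mu$. By Lemma~\ref{lem_supp} each integral is continuous in $\mu$. So $r_i\geq 0$ is upper semicontinuous, and $\{\mu\in\mathcal W_i\mid r_i(\mu)=0\}$ is a $G_\delta$ subset of $\V(M)$.

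This set contains every $\mu\in\mathcal W_i$ with $\mu(C_i)<\infty$. Such forms are dense in $\V(M)$, since any volume form can be made into one by a change outside a given compact set. Now $\V(M)$ is homeomorphic to the Fr\'echet space $C^\infty(M)$. Baire's theorem therefore gives $\mu\in\mathcal W_1\cap\mathcal W_2\cap\mathcal W_3$ with $r_1(\mu)=r_2(\mu)=r_3(\mu)=0$.

Since $s_\mu$ is a homomorphism and $c_1+c_2+c_3=0$, the maps $f_i=g_i^N=s_\mu(Nc_i)$ satisfy $f_1f_2f_3=id_M$. Also $c^\mu_{f_3}(C_2)=N$. Dividing the inequality of Lemma~\ref{lem_tri} by $N$ and letting $N\to\infty$, we get $1\le r_1(\mu)+r_2(\mu)+r_3(\mu)$, a contradiction.

{\bf[2]} If $M$ has one end, all spaces $\Ss(M;\mu)$ are zero. Suppose $M$ has two ends $e^\pm$. Take a tube from $e^-$ to $e^+$, with its form $\kappa_1=\rho(y)dy$. Choose a locally finite smooth partition of unity $(\phi_k)_{k\in\mathbb Z}$ on $M$ whose supports are compact and converge to $e^\pm$ as $k\to\pm\infty$. Choose a smooth function $\varepsilon\ge0$ of integral $1$ supported in $(0,1)$. For any $\mu\in\V(M)$ put
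\[ m_k=\int\phi_k\mu,\qquad\xi_k=\varepsilon(u-k)\,du\wedge\kappa_1,\qquad\nu_\mu=\frac12\mu+\frac12\sum_km_k\xi_k, \]
\[ b_\mu(\psi)=\frac12\sum_k\int\psi\,(m_k\xi_k-\phi_k\mu). \]
The terms of the last sum vanish when $|k|$ exceeds a bound depending only on $\psi$. Thus $b_\mu$ is continuous in $\mu$, and it satisfies \eqref{tr} for the pair $\mu,\nu_\mu$. Theorem~\ref{thm_v} gives $\sigma_\mu\in\D_\partial(M)_1$, continuous in $\mu$, with ${\sigma_\mu}_*\mu=\nu_\mu$.

Define $Y_\mu$ by $\iota(Y_\mu)\nu_\mu=\kappa_1$. A trajectory needs time at least $m_k/2$ to cross $k\le u\le k+1$. If both ends have infinite $\mu$-volume, then $\sum_{k>0}m_k=\sum_{k<0}m_k=\infty$, and $Y_\mu$ is complete. Otherwise $\Ss(M;\mu)=0$. Hence the field $c(\{e^+\})Y_\mu$ is complete for all $(\mu,c)\in\mathcal P(M)$, and it is continuous in $(\mu,c)$. Let $\varphi_{\mu,c}$ be its time-one map. As in the proof of Theorem~\ref{thm_s}, the map $s_\mu(c)=\sigma_\mu^{-1}\varphi_{\mu,c}\,\sigma_\mu$ has the required properties.
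\end{proof}

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lem_tube}]
If $E_M-F$ has at most one point, then $\Ss(M;F)=0$ and no tubes are needed. In the remaining case with $n=1$ we have $M\cong\R$, and $M$ itself is the tube. So assume $n\ge2$.

Exhaust $M$ by compact $n$-submanifolds $K_k\subset\Int K_{k+1}$, with $K_0=\emptyset$, such that each component $C$ of ${\rm cl}(M-K_k)$ is noncompact and $C\cap K_{k+1}$ is connected (see \cite[Section 3.3]{Ya2}). Call these components the \emph{regions of level $k$}. The regions with $E_C\not\subset F$ are the vertices of a locally finite tree $\Gamma$ with root $M$. The children of a vertex $C$ are the vertices of the next level contained in $C$. Every vertex has a child.

Embed $\Gamma$ properly in $M-\partial M$ as follows. Place a vertex $C$ of level $k$ in the interior of $C\cap K_{k+1}$. Join it to each child $C'$ by a smooth arc in $(C\cap K_{k+1})\cup(C'\cap K_{k+2})$ which crosses $\Fr C'$ once. The pieces $C\cap K_{k+1}$ are connected and have dimension at least $2$, so the arcs can be chosen disjoint except at vertices. Near each vertex we take them to be radii of a small $2$-disk.

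These disks, together with thin bands along the edges, form a properly embedded surface $\Sigma$, whose corners we round off. As an abstract surface, $\Sigma$ is a regular neighborhood of a planar drawing of $\Gamma$. The drawing orders the children $C_1,\dots,C_m$ of each vertex $C$.

For $1\le j<m$, let $\ell_{C,j}$ be the component of $\partial\Sigma$ which passes between the edges to $C_j$ and $C_{j+1}$. In one direction it follows the edge to $C_j$ and then always the edge to the last child. In the other direction it follows the edge to $C_{j+1}$ and then always the edge to the first child. Thus it is a proper line in $C$ from an end $e^-\in E_{C_j}$ to an end $e^+\in E_{C_{j+1}}$. Neither end lies in $F$, since $F$ is open.

These lines are distinct components of $\partial\Sigma$, so they are disjoint. They form a locally finite family, because $\ell_{C,j}\subset C$. The regions which are not vertices have a closed union, which the lines avoid. Take the tubes to be disjoint thin tubular neighborhoods of the lines, still locally finite and avoiding this union. If $E_D\subset F$, then outside a compact set $D$ is a union of regions which are not vertices. This proves (1).

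Write $d_{C,j}=\delta_{e^+}-\delta_{e^-}$. If $C$ has level $k$, then $d_{C,j}$ is $-1$ on $E_{C_j}$, is $1$ on $E_{C_{j+1}}$, and is $0$ on the ends of every other region of level at most $k+1$. We define the coefficients by induction on the level. Let $c'$ be $c$ minus the terms already chosen at levels below $k$. Assume that $c'$ vanishes on all regions of level at most $k$; for $k=0$ this says $c(E_M)=0$. For each vertex $C$ of level $k$ put
\[ t_{C,j}(c)=-\big(c'(E_{C_1})+\dots+c'(E_{C_j})\big). \]
Since $c'\in\Ss(M;F)$, we have $\sum_{i=1}^mc'(E_{C_i})=c'(E_C)=0$. Hence $c'-\sum_{C,j}t_{C,j}(c)\,d_{C,j}$ vanishes on all regions of level at most $k+1$. Every clopen subset of $E_M$ is a finite disjoint union of end sets of regions, so (2) and (3) follow.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem_prim}]
No leaf is relatively compact in $W$. We first show the following.
\begin{itemize}
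\item[$(*)$] For each compact $K$ there is a compact $L\supset K$ such that every point of $W-L$ lies on a leaf of $\F|_{W-K}$ which is not relatively compact in $W$.
\end{itemize}
For $W=M$, add to $K$ the relatively compact components of $M-K$.

For a submersion, let $p\in\pi(K)$. Since $W_p$ has one end, there is a compact set $N\subset W_p$ containing $K\cap W_p$ with $W_p-N$ connected. Let $L_p$ be a compact neighborhood of $K\cup N$ in $W$. The set $W_p\cap\Fr L_p$ lies in a compact connected subset of $W_p-K$. Cover that subset by finitely many submersion charts in $W-K$, each meeting it. For $q$ close to $p$, their plaques over $q$ have connected union and cover $W_q\cap\Fr L_p$; also $W_q$ meets $L_p$. Since $W_q$ is connected, each point of $W_q-L_p$ can be joined to $\Fr L_p$ within $W_q-K$. So $W_q-L_p$ lies in a single component of $W_q-K$, and this component is not relatively compact. Cover $\pi(K)$ by finitely many such neighborhoods of points $p$, and let $L$ be the union of the corresponding sets $L_p$. This proves $(*)$.

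Now choose a compact exhaustion $\emptyset=K_0=K_1\subset K_2\subset\cdots$ such that $(*)$ holds for each pair $(K,L)=(K_j,K_{j+1})$. We push forms to infinity along the leaves.

Let $\theta$ be an $n$-form supported in a fixed compact subset of a chart $Q\times T$. Let $\zeta$ be an $n$-form of integral $1$ with compact support in the open cube. The compactly supported Poincar\'e lemma \cite[Ch.~I, \S4]{BT}, with parameters in $T$, gives
\[ \textstyle\theta=d\eta+\big(\int_Q\theta\big)\zeta. \]
Here $\eta\in\Omega_\partial^{n-1}(W)$ is supported in a fixed compact subset of the chart, and is continuous and linear in $\theta$. In a boundary chart, with $\theta=f\,dx$, one first subtracts the differential of
\[ \textstyle\big(\int_0^{x_1}f\,dx_1-B(x_1)\int_0^1f\,dx_1\big)\,dx_2\wedge\dots\wedge dx_n, \]
where $B$ is smooth, $0$ near $0$ and $1$ near $1$. This form vanishes on $\partial W$, and the remainder is supported away from $\partial W$.

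Each $x\notin K_{j+1}$ can be joined to a point outside $K_{j+2}$ by a leafwise path in $W-K_j$. For a form $\theta$ supported sufficiently near $x$, apply the preceding step along a chain of charts covering this path. The result is
\[ \theta=d\eta+\theta',\qquad\supp\eta\subset W-K_j,\qquad\supp\theta'\subset W-K_{j+2}. \]
By a partition of unity, the same holds for all $\theta$ supported in a given compact subset of $W-K_{j+1}$. The forms $\eta$ and $\theta'$ are continuous and linear in $\theta$, and are supported in fixed compact sets. Repeat the construction with $\theta'$ and $j+1$, and so on. The sum of the resulting forms $\eta$ is locally finite, and it is a primitive of $\theta$ supported in $W-K_j$.

Finally, take a locally finite partition of unity $(\phi_i)$ with compact supports $\supp\phi_i\subset W-K_{j(i)+1}$, where $j(i)\to\infty$. Let $R\theta$ be the sum of the primitives of the forms $\phi_i\theta$ constructed above. Only finitely many steps contribute on any compact set, so $R$ is well defined, linear and continuous.
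\end{proof}

\end{document}
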